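\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\G{{\mathcal{G}}}

\begin{document}
\title[Disjoint curves spanning the homology]{On disjoint curves of positive genus spanning the homology of a rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Mu\~noz, Rojo and Tralle predicts that the rational second homology of a smooth complex projective surface with $b_1=0$ and $b_2>1$ is never spanned by disjoint smooth curves of positive genus. We disprove it. For every $g\geq 1$ and every $b\geq 8g+19$ we construct a smooth rational surface with $b_2=b$ whose rational second homology is spanned by $b$ disjoint smooth curves of genus at least $g$. The surfaces are double planes, obtained by Cremona transformations from a line arrangement. We also control the fundamental groups in the construction. This gives simply connected semi-regular Sasakian $5$-manifolds, with arbitrarily large second Betti number, which attain Koll\'ar's bound on the number of torsion exponents.
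\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Our subject is a question on curves in algebraic surfaces which comes from Sasakian geometry. A quasi-regular Sasakian $5$-manifold $M$ is a Seifert bundle over a projective surface $X$ with cyclic quotient singularities. It is called \textit{semi-regular} when $X$ is smooth. If $H_1(M,\Z)=0$, Koll\'ar \cite{Kol05,Kol06} computed $H_2(M,\Z)$ from the genera and multiplicities of the isotropy curves in $X$. For a prime $p$, count the exponents $i\geq1$ such that $\Z/p^i$ is a direct summand of $H_2(M,\Z)$, and let $t(M)$ be the maximum of these numbers over all $p$. Koll\'ar proved that
\begin{equation}\label{kollarbound}
t(M)\leq b_2(M)+1
\end{equation}
for every closed simply connected $5$-manifold with a fixed point free circle action. In the Sasakian case, equality forces $X$ to contain $b_2(X)$ disjoint curves of positive genus which span $H_2(X,\Q)$.

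\vspace{0.3cm}

Mu\~noz, Rojo and Tralle \cite{MRT} used this situation to separate K-contact from Sasakian geometry. They constructed a symplectic $4$-manifold whose homology is spanned by disjoint symplectic surfaces of positive genus. Their work led to the following conjecture (see also \cite{CMRV,CMST}).

\begin{quote}
\textit{A smooth complex projective surface with $b_1=0$ and $b_2>1$ does not contain $b_2$ disjoint smooth curves of positive genus which span $H_2(X,\Q)$.}
\end{quote}

The known evidence consists of upper bounds for $b_2$ under restrictions on the genera. The paper \cite{MRT} deals with genera at most three. Ca\~nas, Mu\~noz, Rojo and Viruel \cite{CMRV} deal with the case in which all curves but one are elliptic. In the other direction, Ca\~nas, Mu\~noz, Sch\"utt and Tralle \cite{CMST} showed that the statement fails if $X$ is allowed to have cyclic quotient singularities. To our knowledge, the conjecture itself, for smooth surfaces, has remained open.

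\vspace{0.3cm}

We show that it is false. It remains false if we ask for $X$ to be simply connected, for $b_2$ to be large, and for all the genera to be large.

\begin{theorem}\label{main}
Let $g\geq 1$ and $b\geq 8g+19$ be integers. There is a smooth projective rational surface $X$ with $b_2(X)=b$ which contains pairwise disjoint smooth irreducible curves $D_0,\ldots,D_{b-1}$, all of genus at least $g$, such that
\[
D_0^2=2,\qquad D_i^2\in\{-1,-2\}\quad (i\geq 1).
\]
In particular, these curves form a basis of $H_2(X,\Q)$.
\end{theorem}

The surface $X$ is the minimal resolution of a double plane, with one exceptional curve over each singular point. It is not hard to find such a double plane with no homology beyond these curves and the pull-back of a line. The difficulty is that its branch curve has nodes, which give rational curves. Proposition \ref{step} removes them. It exchanges one node for two singular points whose exceptional curves have positive genus, while $b_2$ goes up by exactly one.

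To pass to simply connected $5$-manifolds we need to know the orbifold fundamental group of $X$. We follow it through the exchanges and obtain the next result.

\begin{theorem}\label{sasaki}
Let $g\geq 1$ and $b=8g+19$. There are integers $g_0,\ldots,g_{b-1}\geq g$ with the following property. For all odd integers $m_0,\ldots,m_{b-1}\geq 3$, there is a closed simply connected $5$-manifold $M$ with a semi-regular Sasakian structure and
\[
H_2(M,\Z)\cong \Z^{b-1}\oplus\bigoplus_{i=0}^{b-1}(\Z/m_i)^{2g_i}.
\]
\end{theorem}

The choice $m_i=3^{i+1}$ gives the following.

\begin{corollary}
Equality in \eqref{kollarbound} is attained by simply connected semi-regular Sasakian $5$-manifolds with arbitrarily large second Betti number.
\end{corollary}

The tools are classical. We use the canonical resolution of double covers \cite{BHPV}, and the method of Zariski and van Kampen \cite{Dimca}. Lemma \ref{central} is a form of Zariski's argument for commutativity of meridians, for which see \cite{Nori}. Cremona transformations have been used before to study fundamental groups of plane curves, for example by Degtyarev \cite{Deg}.

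\section{Preliminaries}\label{prelim}

We work over $\C$. For a reduced curve $B\subset\P^2$ of even degree, let $Z_B\to\P^2$ be the double cover branched along $B$, and let $X_B$ be the minimal resolution of $Z_B$. We write $s(B)$ for the number of singular points of $B$. The facts on double covers that we use are in \cite[III.7, V.22]{BHPV}.

Let $\sigma,\tau\colon Y\to\P^2$ be two birational morphisms from a smooth surface. The normalization of $Y$ in the function field of $Z_B$, taken via $\sigma$, is branched along the components of $\sigma^*B$ with odd multiplicity. Let $B'$ be the push-forward of this reduced branch divisor by $\tau$. We call $B'$ the \textit{transform} of $B$. It has even degree, and $Z_{B'}$ is birational to $Z_B$.

\begin{definition}\label{types}
A singular point of a curve is
\begin{itemize}
\item of \textit{type I and genus $h\geq 0$} if it is an ordinary point of multiplicity $2h+2$;
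\item of \textit{type II and genus $h\geq 1$} if, after blowing it up, the strict transform meets the exceptional curve only at one point, which is an ordinary point of multiplicity $2h+1$ with all branches transversal to the exceptional curve.
\end{itemize}
A reduced plane curve of even degree is \textit{admissible} if all its singular points have type I or II.
\end{definition}

The points of genus $0$ are exactly the nodes.

\begin{lemma}\label{resolution}
Let $B$ be admissible of degree $2n$. Over a singular point of genus $h$ there is exactly one exceptional curve in $X_B$. It is smooth of genus $h$. Its self-intersection is $-2$ for type I and $-1$ for type II. Moreover,
\begin{equation}\label{K2}
K_{X_B}^2=2(n-3)^2-\sum_{\text{type I}}2h^2-\sum_{\text{type II}}(2h-1)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Blow up a point of type I. The exceptional curve is not in the branch divisor, and it meets that divisor transversally at $2h+2$ points. So its preimage is smooth of genus $h$, with self-intersection $-2$.

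For type II, the first exceptional curve $N$ belongs to the branch divisor, which now has an ordinary point of multiplicity $2h+2$. We blow up this point and obtain a curve $E$. The branch divisor is now smooth over the original point, and $N^2=-2$. The reduced preimage of $N$ is a $(-1)$-curve. It meets the preimage of $E$ transversally at one point. The preimage of $E$ has genus $h$ and self-intersection $-2$. Contracting the $(-1)$-curve gives the assertion.

The canonical class of $Z_B$ is the pull-back of $\mathcal O_{\P^2}(n-3)$, so its square is $2(n-3)^2$. An exceptional curve $D$ of genus $h$ with $D^2=-a$ has $K\cdot D=2h-2+a$. Hence it lowers $K^2$ by $(2h-2+a)^2/a$. This gives \eqref{K2}.
\end{proof}

\begin{definition}
An admissible curve $B$ is \textit{tight} if $X_B$ is rational and $K_{X_B}^2=9-s(B)$.
\end{definition}

\begin{lemma}\label{tight}
Let $B$ be a tight curve of degree at least $2g+2$ whose singular points all have genus at least $g$. Then $X_B$ satisfies the conclusion of Theorem \ref{main} with $b=s(B)+1$.
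\end{lemma}

\begin{proof}
Since $X_B$ is rational, $b_2(X_B)=10-K_{X_B}^2=s(B)+1$. Let $D_1,\ldots,D_{b-1}$ be the exceptional curves, and let $D_0$ be the preimage of a general line. The curve $D_0$ is smooth of genus $\frac12\deg B-1\geq g$. It has $D_0^2=2$, and it is disjoint from the other curves. Lemma \ref{resolution} gives the rest.
\end{proof}

The following theorem will be used in Section \ref{groups}. The existence of the Seifert bundle and the computation of its homology are due to Koll\'ar \cite{Kol05,Kol06}; see also \cite{MRT} for this formulation. For the Sasakian structure see \cite[Ch. 7]{BG}.

\begin{theorem}\label{seifert}
Let $X$ be a smooth projective surface with $H_1(X,\Z)=0$. Let $D_i$ be disjoint smooth irreducible curves of genus $g_i$, let $m_i\geq2$ be integers with least common multiple $m$, and let $A$ be a divisor. There is a Seifert bundle $M\to X$, with $M$ a smooth closed $5$-manifold, which has multiplicity $m_i$ along $D_i$ and Chern class
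\[
c=A+\sum_i\frac{1}{m_i}D_i .
\]
If $c$ is ample, then $M$ has a semi-regular Sasakian structure. Suppose that $H^2(X,\Z)\to\bigoplus_iH^2(D_i,\Z/m_i)$ is surjective and that $mc\in H^2(X,\Z)$ is primitive. Then $H_1(M,\Z)=0$ and
\[
H_2(M,\Z)\cong\Z^{b_2(X)-1}\oplus\bigoplus_i(\Z/m_i)^{2g_i}.
\]
\end{theorem}

Before the main construction, we note some counterexamples with small $b_2$. They are not simply connected.

\begin{example}\label{beauville}
Let $S=(C\times C)/(\Z/5)^2$ be Beauville's surface, where $C$ is the Fermat quintic \cite[Ch. X, Exercises]{Bea}. It is of general type, with $b_1=0$ and $b_2=2$. The two projections define a finite map $\pi\colon S\to\P^1\times\P^1$ of degree $25$. Each projection has three multiple fibers, $5F_i$ and $5G_j$ respectively. The curves $F_i,G_j$ are smooth of genus $2$, and $F_i\cdot G_j=1$. At $F_i\cap G_j$ the map $\pi$ has the form $(u,v)\mapsto(u^5,v^5)$.

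Fix $1\leq r\leq3$. Let $X$ be the blow-up of $S$ at the points $F_1\cap G_j$ with $j\leq r$, and let $Y$ be the blow-up of $\P^1\times\P^1$ at their images. The local form shows that $\pi$ lifts to a finite map $X\to Y$. The strict transforms of $F_1,G_1,\ldots,G_r$ are disjoint. Their images in $Y$ are a $(-r)$-curve and $r$ disjoint $(-1)$-curves. These are contracted by a morphism $Y\to\mathbb F_r\to\P(1,1,r)$.

By Bertini's theorem, the preimage in $X$ of a general very ample curve on $\P(1,1,r)$ is smooth and irreducible. It avoids the $r+1$ curves above. It has positive self-intersection on a surface of general type, so its genus is positive. We obtain counterexamples with $b_2=r+2\in\{3,4,5\}$.
\end{example}

\section{Constructing tight curves without nodes}\label{construction}

We first write down a tight curve whose only points of small genus are nodes. Then we remove the nodes one at a time.

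Fix $g\geq1$ and put $k=2g+2$. In the affine plane consider the lines
\[
V_j=\{x=j\}\quad(1\leq j\leq k-1),\qquad L_1=\{y=0\},\qquad L_2=\{y=1\},
\]
and let $L_\infty$ be the line at infinity. Let $\Lambda$ be the union of these $k+2$ lines. Let $T$ be the point at infinity of the horizontal lines, and put $P_1=(1,2)$ and $P_2=(2,3)$. The sides of the triangle $TP_1P_2$ are
\[
H_1=\{y=2\},\qquad H_2=\{y=3\},\qquad R=\{y=x+1\}.
\]
Let $B_0$ be the transform of $\Lambda$ under the quadratic transformation which blows up $T,P_1,P_2$ and contracts $H_1,H_2,R$. We denote the three exceptional curves by $E_T,E_1,E_2$.

\begin{proposition}\label{start}
The curve $B_0$ is tight of degree $4g+6$. Its singular points are $4g+7$ nodes, three points of type I and genus $g$, and one point of type I and genus $g+1$. Each node lies on two different components, and different nodes lie on different pairs of components. At least one node lies on a conic component.
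\end{proposition}

\begin{proof}
The surface $Z_\Lambda$ is birational to $z^2=y(y-1)\prod_j(x-j)$. This is a smooth conic over $\C(x)$ with the rational point $y=z=0$. Thus $X_{B_0}$ is rational.

The curve $\Lambda$ has $2(k-1)$ nodes $V_j\cap L_i$, a triple point at $T$, and an ordinary $k$-fold point where the vertical lines meet $L_\infty$. Its multiplicities at $T,P_1,P_2$ are $3,1,1$. These are odd, so the branch divisor on the blow-up is $\widetilde\Lambda+E_T+E_1+E_2$. Therefore
\[
\deg B_0=2(k+2)-5+3=2k+2 .
\]
This divisor has five new nodes, on the pairs
\[
(E_T,L_1),\quad(E_T,L_2),\quad(E_T,L_\infty),\quad(E_1,V_1),\quad(E_2,V_2).
\]

The strict transform of $H_i$ meets $E_T$, $E_i$, and the $k-2$ curves $V_j$ with $j\neq i$. The strict transform of $R$ meets $E_1,E_2,L_1,L_2,L_\infty$, and the $k-3$ curves $V_j$ with $j\geq3$. All these intersections are transversal, and they occur at distinct smooth points of the branch divisor. So the three contractions create ordinary points of multiplicities $k,k,k+2$. This gives the list of singular points and the assertion on pairs of components. The line $V_3$ contains none of $T,P_1,P_2$, so it becomes a conic. It carries two nodes.

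Finally $s(B_0)=4g+11$, and \eqref{K2} gives
\[
K^2_{X_{B_0}}=2(2g)^2-6g^2-2(g+1)^2=-4g-2=9-s(B_0).\qedhere
\]
\end{proof}

We now describe the exchange. Let $B$ be an admissible curve of degree $d=2n$. Let $O$ be a point of type I and genus $h$, with multiplicity $m=2h+2\leq d-4$. Let $C$ be an irreducible component of $B$ which is not a line. For a smooth point $P$ of $B$ on $C$, let $\ell$ be the tangent line at $P$, and let $f$ be the line $OP$. For all but finitely many $P$ the following hold.
\begin{itemize}
\item[(a)] The line $\ell$ contains no singular point of $B$. It has contact of order $2$ with $B$ at $P$, and it meets $B$ transversally at $d-2$ other points.
\item[(b)] The line $f$ meets $B\setminus\{O\}$ transversally at $d-m$ distinct smooth points, one of which is $P$.
\end{itemize}
Indeed, in characteristic zero $C$ has finitely many flexes and bitangents. By biduality, it has finitely many tangents through a given point, and finitely many tangents in common with another component. This gives (a). Since $C$ is not a line through $O$, the line $f$ is a general member of the pencil through $O$. This gives (b).

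Let $Y$ be obtained by blowing up $O$, then $P$, and then the point $P'$ over $P$ given by the direction of $\ell$. The exceptional curves in $Y$ are $E_O$, $N$ and $E$ respectively, with $N^2=-2$. The strict transforms $\widetilde\ell$ and $\widetilde f$ are disjoint $(-1)$-curves, and $\widetilde\ell\cdot N=0$, $\widetilde f\cdot N=1$. So we can contract $\widetilde\ell$ and $\widetilde f$, and then the image of $N$. The result is a smooth rational surface of Picard number one, hence $\P^2$. We call the transform $B'$ of $B$ the \textit{exchange of $B$ at $(O,P)$}.

\begin{proposition}\label{step}
The curve $B'$ is admissible of degree $2d-m-2$. Its singular points are those of $B$ other than $O$, together with
\begin{itemize}
\item one point of type I and genus $n-2$, and
\item one point of type II and genus $n-h-2$.
\end{itemize}
If $B$ is tight, then so is $B'$. The components of $B'$ are the birational transforms of those of $B$. A component other than $C$ which does not contain $O$ doubles its degree.
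\end{proposition}

\begin{proof}
The total transform of $B$ in $Y$ is $\widetilde B+mE_O+N+2E$. Thus the branch divisor is $\widetilde B+N$, and this union is disjoint. Since $N$ is contracted, $B'$ is the image of $\widetilde B$. The lines of the new plane correspond to conics through $O,P,P'$. This gives the statements about degrees.

The curve $\widetilde B$ is smooth over $O$ and $P$. By (a) and (b), its singular points lie outside the contracted curves. It meets $\widetilde\ell$ transversally at $d-2$ points. So the contraction of $\widetilde\ell$ creates a point of type I and genus $n-2$.

The curve $\widetilde B$ meets $\widetilde f$ transversally at $d-m-1$ points, none of which lies on $N$. After contracting $\widetilde f$, its image has an ordinary point of multiplicity $d-m-1$ whose branches are transversal to the image of $N$. It does not meet that image elsewhere. Contracting $N$ therefore creates a point of type II and genus $(d-m-2)/2=n-h-2$.

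It follows that $s(B')=s(B)+1$. Half of the degree of $B'$ is $2n-h-2$. Put $w=2n-5$. By \eqref{K2},
\begin{align*}
K^2_{X_{B'}}-K^2_{X_B}
&=\big[2(w-h)^2+2h^2-(w-2h)^2\big]-\big[2(n-3)^2+2(n-2)^2\big]\\
&=w^2-(w^2+1)=-1 .
\end{align*}
Since $X_{B'}$ is birational to $X_B$, tightness is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Order the $4g+7$ nodes of $B_0$ so that the first one lies on a conic. We construct tight curves $B_1,\ldots,B_{4g+7}$, where $B_j$ is an exchange of $B_{j-1}$ at the $j$-th node. We always take for $C$ a component \textit{through that node} which is not a line.

Such a component exists for $j=1$. After an exchange of this kind, every component which did not contain the removed node has degree at least $2$. The next node lies on a different pair of components, so it lies on one of these. The degrees satisfy $d_0=4g+6$ and $d_j=2d_{j-1}-4$. Hence the condition $m\leq d-4$ holds at each stage. Both new points of $B_j$ have genus $d_{j-1}/2-2\geq 2g+1$.

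The curve $B_{4g+7}$ has $8g+18$ singular points, all of genus at least $g$. By Lemma \ref{tight}, this proves the theorem for $b=8g+19$.

For larger $b$ we continue, each time taking for $O$ the point of type I created by the previous exchange. In the notation of Proposition \ref{step}, this point has multiplicity $d-2$ on a curve of degree $2d-m-2$. So the difference between degree and multiplicity is again $d-m$. This difference therefore stays constant, and it is at least $4g+4$. The degree increases and the number of components does not change, so there is always a component which is not a line. All new points have genus at least $2g+1$. Each exchange raises $s(B)$ by one, and Lemma \ref{tight} applies again.
\end{proof}

\begin{remark}\label{genera}
For $b=8g+19$ we have $d_j=2^j(4g+2)+4$, so the genera are explicit. Four of the negative curves have genera $g,g,g,g+1$. For each $0\leq j\leq4g+6$ there are two more, both of genus $2^j(2g+1)$. The curve $D_0$ has genus $2^{4g+7}(2g+1)+1$. In particular, these examples lie outside the range of the bounds in \cite{MRT,CMRV}.
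\end{remark}

\section{Fundamental groups and Sasakian manifolds}\label{groups}

We attach a group to each admissible curve and show that it is solvable for the curves $B_j$. Theorem \ref{sasaki} then follows, because a perfect solvable group is trivial.

\begin{definition}
Fix an odd integer $q\geq1$, and let $B$ be admissible. For a singular point $Q$, let $\xi_Q\in\pi_1(\P^2\setminus B)$ be a meridian of the last exceptional curve over $Q$ in the proof of Lemma \ref{resolution}. We define $\G_q(B)$ to be the quotient of $\pi_1(\P^2\setminus B)$ by the relations
\begin{itemize}
\item $\mu^2=1$ for every meridian $\mu$ of $B$;
\item $\xi_Q=1$ for every node $Q$;
\item $\xi_Q^{\,q}=1$ for every other singular point $Q$.
\end{itemize}
\end{definition}

\begin{remark}\label{hopf}
We will use the following standard description. Suppose that, near the origin of the $(u,v)$-plane, a curve consists of some graphs $v=\psi_i(u)$ through the origin, and possibly the axis $u=0$. A torus $|u|=\eta$, $|v|=\rho$ with $\eta\ll\rho$ avoids the curve. Let $\nu$ be its circle with $v$ constant, and let $\partial$ be its circle with $u$ constant. The diagonal circle of the torus lies on a line through the origin which is transversal to all branches. So the meridian of the exceptional curve over the origin is $\nu\partial=\partial\nu$.

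Here $\partial$ is the product of the meridians of the graphs in a fiber. The loop $\nu$ is a meridian of the axis if the axis belongs to the curve, and it is trivial otherwise.
\end{remark}

\begin{lemma}\label{central}
Let $B$ be a reduced plane curve, and let $\ell\not\subset B$ be a line which contains no singular point of $B$. Suppose that $\ell$ meets $B$ transversally, except possibly at a point $P\in\ell$. Let $\gamma$ be a meridian of $\ell$ near $P$. Then $\pi_1(\P^2\setminus(B\cup\ell))$ is generated by the image of the local fundamental group at $P$ and by elements which commute with $\gamma$. If $\ell$ is transversal to $B$ everywhere, then $\gamma$ is central.
\end{lemma}

\begin{proof}
A thin tubular neighborhood $U$ of $\ell$ contains a general line. By Zariski's hyperplane theorem, $\pi_1(U\setminus(B\cup\ell))$ maps onto our group. We may assume that the transversal branches of $B$ are fibers of $U\to\ell$. Outside a small neighborhood of $P$, the space $U\setminus(B\cup\ell)$ is then an oriented punctured disc bundle over a connected surface. The meridian is central in its fundamental group. This piece meets the piece near $P$ in a connected set, and van Kampen's theorem gives the first statement. In the transversal case no separate piece near $P$ is needed.
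\end{proof}

\begin{lemma}\label{base}
The group $\G_q(B_0)$ is abelian.
\end{lemma}

\begin{proof}
The complement of $B_0$ is isomorphic to the complement in $\C^2$ of the real lines $V_j,L_1,L_2,H_1,H_2,R$. We apply the Zariski--van Kampen method to the projection to the $y$-axis. Base points are taken on a section where $x$ has large positive imaginary part.

In the fiber $y=9/8$, the punctures from left to right lie on $R,V_1,\ldots,V_{k-1}$. Let $r,v_1,\ldots,v_{k-1}$ be their standard meridians. Let $l_1,l_2,h_1,h_2$ be the meridians of $L_1,L_2,H_1,H_2$ along the section, with paths which follow the real $y$-axis with small detours. All these elements together generate the group.

The region $\operatorname{Re}x>1/2$, $\operatorname{Re}y<5/4$ meets only the lines $V_j$ and $L_i$. There the complement is a product of two punctured half-planes. So the node $V_j\cap L_i$ gives the relation $v_jl_i=1$. Hence all the $v_j$ and $l_i$ are equal in $\G_q(B_0)$ to a single element $\mu$, with $\mu^2=1$.

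As $y$ increases, the puncture on $R$ passes the puncture on $V_j$ at $y=j+1$. Just before this happens, the standard meridian of $V_j$ is still $v_j$. The standard meridian $r_j$ of $R$ is then a conjugate of $r$ by a word in $v_1,\ldots,v_{j-1}$. The point $R\cap V_3$ is a double point of the arrangement, so $r_3$ commutes with $v_3$. It follows that $r$ commutes with $\mu$, and that $r_j=r$.

By Remark \ref{hopf}, the meridian of $E_i$ is $h_ir\mu$. It is central in the local group of the triple point $P_i$. The node $E_i\cap V_i$ therefore gives $h_ir\mu\cdot\mu=1$. Thus the group is generated by the commuting elements $r$ and $\mu$.
\end{proof}

\begin{proposition}\label{solvable}
Let $O$ be a node of an admissible curve $B$ of degree at least $6$. Suppose that $O$ lies on a component $C$ which is not a line. Let $B'$ be the exchange at $(O,P)$, where $P\in C$ is general and sufficiently close to $O$. Then, for every odd $q$, the group $\G_q(B')$ is solvable if $\G_q(B)$ is solvable.
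\end{proposition}

\begin{proof}
We keep the notation of the exchange. We have
\[
\P^2\setminus B'\cong Y\setminus(\widetilde B\cup\widetilde\ell\cup\widetilde f\cup N).
\]
So $\pi_1(\P^2\setminus B')$ is the quotient of $\pi_1(\P^2\setminus(B\cup\ell\cup f))$ by the meridians of $E_O$ and $E$. The elements $\xi_Q$ at the two new singular points are the meridians of $\ell$ and $f$.

\textbf{Step 1. A local model.} Choose affine coordinates at $O$ in which a branch of $C$ is $y=x^a+O(x^{a+1})$ with $a\geq2$, and the other branch of $B$ is $x=O(y^2)$. Let $P$ be the point of the first branch with $x=\varepsilon$. Put $x=\varepsilon u$ and $y=\varepsilon^av$. As $\varepsilon\to0$, the second branch converges on compact sets to $u=0$. The other curves converge to
\[
\ell\colon\ v=au-a+1,\qquad C\colon\ v=u^a,\qquad f\colon\ v=u .
\]
Over a thin neighborhood of the segment $[0,1]$ in the $u$-plane, these three graphs meet only at $O=(0,0)$ and $P=(1,1)$. The branches through these two points, and their orders of contact, are the same for $\varepsilon\neq0$ as in the limit. Hence for small $\varepsilon$ we may compute in the limit configuration over this neighborhood, with $v$ in a large disc.

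For $0<u<1$ the punctures are real, and $au-a+1<u^a<u$. Let $\gamma,\mu,\varphi$ be the standard meridians of $\ell,C,f$ in the fiber $u=1/2$, with base point in the upper half-plane. We compose loops so that $\gamma\mu$, $\mu\varphi$ and $\gamma\mu\varphi$ surround the corresponding consecutive punctures. Transport along the real interval $(0,1)$ does not change this basis.

\textbf{Step 2. Two relations.} By Remark \ref{hopf}, the meridian of $E_O$ is $\nu\mu\varphi$, where $\nu$ is a meridian of the second branch. Since $\nu^2=\mu^2=1$ in $\G_q(B')$, we get
\begin{equation}\label{rel1}
\mu\varphi\mu=\varphi^{-1}.
\end{equation}

At $P$, Remark \ref{hopf} shows that the meridian of $N$ is $\gamma\mu\varphi$. On the blow-up of $P$ we use the coordinates $u-1$ and $(v-1)/(u-1)$. Then $N$ is the axis, and the graphs through $P'$ are $\ell$ and $C$. Applying the remark again, the meridian of $E$ is $(\gamma\mu\varphi)(\gamma\mu)$. Therefore
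\begin{equation}\label{rel2}
\varphi=(\gamma\mu)^{-2}.
\end{equation}

From \eqref{rel1} and \eqref{rel2} we obtain $(\mu\gamma)^2(\gamma\mu)^2=1$. Conjugating by $\mu$ gives $\gamma\mu\gamma^2\mu\gamma=1$, that is, $\mu\gamma^2\mu=\gamma^{-2}$. Since $\gamma^q=1$ and $q$ is odd, $\gamma$ is a power of $\gamma^2$. We conclude that
\[
\mu\gamma\mu=\gamma^{-1},\qquad\varphi=1 .
\]

\textbf{Step 3. Conclusion.} Since $\varphi=1$, the group $\G_q(B')$ is a quotient of $\pi_1(\P^2\setminus(B\cup\ell))$. The local group of $B\cup\ell$ at $P$ is generated by $\gamma$ and $\mu$. Both normalize $\langle\gamma\rangle$ in $\G_q(B')$. By Lemma \ref{central}, the cyclic subgroup $\langle\gamma\rangle$ is normal.

The quotient $\G_q(B')/\langle\gamma\rangle$ is a quotient of $\pi_1(\P^2\setminus B)$. It satisfies all the defining relations of $\G_q(B)$. Indeed, $\xi_O=1$ because $\xi_O$ is the meridian of $E_O$, and the other relations are among those of $\G_q(B')$. So this quotient is solvable, and hence so is $\G_q(B')$.
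\end{proof}

\begin{proof}[Proof of Theorem \ref{sasaki}]
Construct $B=B_{4g+7}$ as in the proof of Theorem \ref{main}, taking each point $P$ close to the corresponding node. By Lemma \ref{base} and Proposition \ref{solvable}, the group $\G_q(B)$ is solvable for every odd $q$. Let $X=X_B$, and let $g_i$ be the genus of $D_i$. Given the $m_i$, let $q$ be their least common multiple. It is odd.

We first check the conditions of Theorem \ref{seifert}. The intersection matrix of the $D_i$ is diagonal, and its entries are units modulo $q$. So the map $H^2(X,\Z)\to\bigoplus_iH^2(D_i,\Z/m_i)$ is surjective. For the same reason, the class $c_0=\sum_i(q/m_i)D_i$ is nonzero modulo each prime factor of $q$.

Choose a basis of $H^2(X,\Z)=\operatorname{Pic}(X)$ consisting of ample classes. Such a basis is obtained by extending a primitive ample class to a basis and adding large multiples of it to the other vectors. Modulo $q$, we can represent the coordinates of $c_0$ by positive integers $a_1,\ldots,a_b$, and then $\gcd(a_1,\ldots,a_b,q)=1$. Let $e$ be the product of the primes which divide $\gcd(a_2,\ldots,a_b)$ but not $a_1$. The class with coordinates $(a_1+qe,a_2,\ldots,a_b)$ is primitive and ample. It has the form $qA+c_0$ for a divisor $A$. Theorem \ref{seifert} now gives a semi-regular Sasakian manifold $M$ with $H_1(M,\Z)=0$ and with the required $H_2(M,\Z)$.

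It remains to prove that $\pi_1(M)$ is solvable. Its quotient by the central cyclic subgroup generated by a general fiber is the orbifold fundamental group $\Pi$. This is the quotient of $\pi_1(X\setminus\bigcup_iD_i)$ by the $m_i$-th powers of the meridians of the $D_i$.

Let $\ell_0$ be the general line under $D_0$, and put $W=\P^2\setminus(B\cup\ell_0)$. Its preimage $\widetilde W\subset X$ is an \'etale double cover of $W$, and $\pi_1(\widetilde W)$ maps onto $\Pi$. Let $K$ be the normal subgroup of $\pi_1(W)$ generated by the squares of the meridians of $B$ and by the elements $\xi_Q^{\,q}$. Every conjugate of such an element lifts either to a meridian of a ramification curve or to the $q$-th power of a meridian of some $D_i$. So $K$ is contained in $\pi_1(\widetilde W)$ and maps trivially to $\Pi$.

The curve $B$ has no nodes. By Lemma \ref{central}, $\pi_1(W)/K$ is therefore a central extension of $\G_q(B)$ by a cyclic group, so it is solvable. The group $\Pi$ is a quotient of its subgroup $\pi_1(\widetilde W)/K$. Thus $\Pi$ and $\pi_1(M)$ are solvable. Since $H_1(M,\Z)=0$, we conclude that $\pi_1(M)=1$.
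\end{proof}

Our examples have $b_2\in\{3,4,5\}$ or $b_2\geq27$, and we have not tried to optimize the constant $8g+19$. We do not decide the case $b_2=2$. Two questions remain.

\begin{question}
What is the smallest $b_2>1$ of a simply connected smooth projective surface whose rational second homology is spanned by disjoint smooth curves of positive genus?
\end{question}

\begin{question}
The genera in Remark \ref{genera} grow exponentially with $b_2$. Can $b_2$ be arbitrarily large when the genera of the negative curves are bounded?
\end{question}

\end{document}
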